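\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts,hyperref}

\title{Exponential bounds for the independence ratio and the chromatic number of a random normed space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{52C10, 05C15, 46B09, 60H30}
\keywords{independence ratio, chromatic number, unit distance graph, random polytope, F\"ollmer process}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\chim}{\chi_{\rm m}}
\newcommand{\afin}{\overline{\alpha}_{\rm fin}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\begin{abstract}
We prove that the unit distance graph of a random $n$-dimensional subspace of $\ell_\infty^N$ has exponentially small independence ratio and exponentially large chromatic number, for every $N \geq n^C$. The color classes need not be measurable. In contrast, a norm which is typical in the sense of Baire category has chromatic number at most $2n$. The proof uses a family of commuting projections to pass to measurable sets, and a coupling of two conditioned Brownian motions to find points at distance exactly one.
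\end{abstract}

\maketitle

\section{Introduction}

A norm on $\R^n$ with unit ball $K$ defines a graph $G(K)$ on the vertex set $\R^n$, in which $x$ and $y$ are adjacent if $\|x-y\|=1$. Bachoc, DeCorte, Oliveira, and Vallentin \cite{BDOV} extended Hoffman's eigenvalue bound to such graphs. They showed that every symmetric probability measure $\nu$ on $\partial K$ gives a bound for the measurable chromatic number:
\begin{equation}\label{eq:hoffman}
\chim(G(K)) \geq \frac{1-\inf \widehat{\nu}}{-\inf \widehat{\nu}}.
\end{equation}
For the Euclidean ball this bound grows exponentially with $n$. Flat faces obstruct it, as is familiar from the work of Kolountzakis \cite{Kolountzakis}. Suppose that $K$ is a polytope with $2N$ facets and that $\nu$ has a density with respect to surface measure. Some pair of facets, lying in the hyperplanes $u\cdot z=\pm1$, has mass $m\geq 1/N$, and $\widehat\nu(tu)-m\cos 2\pi t\to0$ as $t\to\infty$. So \eqref{eq:hoffman} gives at most $N+1$.

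Frankl and Wilson \cite{FranklWilson} proved that the ordinary chromatic number is exponential for the Euclidean norm, and their argument applies to all norms invariant under permutations of the coordinates. In the Euclidean case Davies \cite{Davies} recently raised the lower bound to $(2+o(1))^n$. Kupavskii \cite{Kupavskii} proved the upper bound $(4+o(1))^n$ for every norm. Bachoc and Robins conjectured that measurable independent sets have density at most $2^{-n}$ if $K$ tiles space by translations; see Bachoc, Bellitto, Moustrou, and P\^echer \cite{BBMP}. These results suggest asking whether exponential growth is the rule or a consequence of symmetry. In the sense of Baire category it is an exception: Alon, Buci\'c, and Davies \cite{ABD}, improving on Alon, Buci\'c, and Sauermann \cite{ABS}, proved that a typical norm has chromatic number at most $2n$.

In this paper we show that the answer is the opposite for the standard probabilistic model of a normed space. Let $g_1,\dots,g_N$ be independent standard Gaussian vectors in $\R^n$ and put
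\[
\|z\|=\max_{1\leq j\leq N}|g_j\cdot z|.
\]
This is a Haar-distributed $n$-dimensional subspace of $\ell_\infty^N$. We prove that there are absolute constants $c,C>0$ such that for every $N\geq n^C$, with probability tending to one,
\begin{equation}\label{eq:main}
\chi(G(K))\geq e^{cn}\qquad\text{and}\qquad \overline\alpha(G(K))\leq e^{-cn}.
\end{equation}
Here $\chi$ is the ordinary chromatic number and $\overline\alpha$ is the supremum of the upper densities of measurable independent sets. By Kupavskii's bound, $\log\chi$ therefore has order exactly $n$. These spaces have no isometries besides $\pm I$, and for $N=e^{o(n)}$ they are far from Euclidean. We are not aware of an earlier exponential bound for them, even for $\chim$.

The result falls short of the statement one would most like to have, namely that $\overline\alpha(G(K))\leq e^{-cn}$ for \emph{every} norm. We do not prove this. We also do not treat the range $N<n^C$, and our constant $c$ is small.

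In Section~\ref{sec:projections} we reduce, for every polytopal norm, the study of arbitrary independent sets to that of measurable sets. In Section~\ref{sec:polytopes} we give a deterministic criterion for \eqref{eq:main}. It covers polytopes with well separated facets, and also all polytopes within bounded Banach--Mazur distance of a ball. In Section~\ref{sec:random} we verify the criterion for random polytopes.

\section{Independent sets and commuting projections}
\label{sec:projections}

\subsection{Some graph theory}

Throughout, $K\subseteq\R^n$ is a centrally symmetric polytope with nonempty interior. We write $\|z\|$ for its norm and $|z|$ for the Euclidean norm. Let $\Ucal=-\Ucal$ be the set of facet normals of $K$, scaled so that the facets are $F_u=\{\,z\in K: u\cdot z=1\,\}$. Thus $\|z\|=\max_{u\in\Ucal}u\cdot z$.

Let $\afin(G(K))$ be the infimum of $\alpha(H)/|V(H)|$ over the nonempty finite induced subgraphs $H$ of $G(K)$. Then
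\begin{equation}\label{eq:fin}
\chi(G(K))\geq 1/\afin(G(K))\qquad\text{and}\qquad \overline\alpha(G(K))\leq\afin(G(K)),
\end{equation}
where the second inequality follows by averaging over translates of $H$.

Put $\delta=\afin(G(K))$, and let $\Omega\subseteq\{0,1\}^{\R^n}$ be the compact space of all independent sets of $G(K)$. A finite set $W\subseteq \R^n$ contains an independent set $I$ with $|I|\geq\delta|W|$. If $t$ is uniform in $W$, then $I-t$ contains the origin with probability at least $\delta$. Let $W$ run through a F{\o}lner net of the discrete abelian group $\R^n$ and take a weak cluster point. This gives a translation invariant probability measure on $\Omega$ for which the event
\[
E=\{\,\omega\in\Omega:0\in\omega\,\}
\]
has probability at least $\delta$. Translations act on the real Hilbert space $L^2(\Omega)$ by commuting orthogonal operators $(T_z\varphi)(\omega)=\varphi(\omega-z)$, and
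\begin{equation}\label{eq:indep}
(T_x1_E,T_y1_E)=0\quad\text{whenever }\|x-y\|=1.
\end{equation}

\subsection{Some Hilbert space theory}

For a linear subspace $V\subseteq\R^n$, let $H_V$ consist of those $\varphi\in L^2(\Omega)$ for which $z\mapsto T_z\varphi$ is continuous on $V$. This is a closed subspace, invariant under all $T_z$. Hence the orthogonal projection $P_V$ onto $H_V$ commutes with all $T_z$. Moreover $H_V$ contains the constants and is closed under $\varphi\mapsto|\varphi|$, so $P_V$ is the conditional expectation with respect to a $\sigma$-algebra.

The first part of the next lemma is a form of the decomposition of de Leeuw and Glicksberg \cite{deLeeuwGlicksberg}.

\begin{lemma}\label{lem:proj}
Let $V$ and $W$ be subspaces of $\R^n$ and let $\varphi\in L^2(\Omega)$.
\begin{enumerate}
\item[(i)] For every $r>0$, the function $P_V\varphi$ lies in the closed convex hull $C_r$ of $\{\,T_z\varphi:z\in V,\ |z|<r\,\}$.
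\item[(ii)] $P_VP_W=P_{V+W}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varphi_r$ be the element of $C_r$ of least norm. As $r$ decreases, $\|\varphi_r\|_2$ increases to a finite limit. By the parallelogram law $\varphi_r$ converges to some $\psi\in\bigcap_rC_r$. If $z\in V$ and $|z|<r$, then $\varphi_r$ and $T_z\varphi_r$ both lie in $C_{2r}$, whence
\[
\|T_z\varphi_r-\varphi_r\|_2^2\leq4\bigl(\|\varphi_r\|_2^2-\|\varphi_{2r}\|_2^2\bigr).
\]
The right side tends to zero with $r$, so $\psi\in H_V$. For $\zeta\in H_V$ we have $(T_z\varphi,\zeta)\to(\varphi,\zeta)$ as $z\to0$ in $V$, so $(\psi,\zeta)=(\varphi,\zeta)$. Thus $\psi=P_V\varphi$, proving (i).

By (i), $P_W$ maps $H_V$ into itself. So $P_V$ and $P_W$ commute, and their product is the projection onto $H_V\cap H_W=H_{V+W}$.
\end{proof}

\subsection{From arbitrary sets to measurable sets}

For the Euclidean norm, problems about arbitrary colorings have recently been reduced to measurable ones by Davies \cite{Davies} for $n\geq4$, by Koshelev, Kupavskii, and Voronov \cite{KKV} for $n=3$, and in the work \cite{OpenAI} on the plane. The idea of extracting a measurable object from the space of all colorings appears in \cite{KKV,OpenAI}. For polytopes we obtain a measurable set which is not quite independent: each of its points is excused from the constraints given by a few facets.

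\begin{theorem}\label{th:transfer}
Let $\delta=\afin(G(K))>0$. There is a closed periodic set $A\subseteq\R^n$ of density at least $\delta/8$, and a locally constant periodic map which assigns to each $x\in A$ a set $S(x)=-S(x)\subseteq\Ucal$, such that
\begin{enumerate}
\item[(i)] the span of $S(x)$ has dimension at most $\log_2(2/\delta)$;
\item[(ii)] if $x,y\in A$ and $x-y\in F_u$, then $u\in S(x)\cup S(y)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $P=P_{\R^n}$ and $f=P1_E$. For $u\in\Ucal$ put
\[
\varphi_u=P_{u^\perp}1_E,\qquad B_u=\{\varphi_u>0\},\qquad f_u=P1_{B_u}.
\]
Since $P_{u^\perp}$ is a conditional expectation, $1_{B_u}\in H_{u^\perp}$ and $1_E\leq1_{B_u}$ almost surely.

Let $z$ lie in the relative interior of $F_u$. By \eqref{eq:indep} and Lemma~\ref{lem:proj}(i) we have $(\varphi_u,T_z\varphi_u)=0$. Hence $1_{B_u}+T_z1_{B_u}\leq1$, and applying $P$ gives
\begin{equation}\label{eq:half}
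f_u+T_zf_u\leq1\quad\text{almost surely}.
\end{equation}

Next, let $u_1,\dots,u_r\in\Ucal$ be linearly independent and put $V=\bigcap_{i<r}u_i^\perp$. Then $V+u_r^\perp=\R^n$, so $P_V1_{B_{u_r}}=f_{u_r}$ by Lemma~\ref{lem:proj}(ii). The functions $1_{B_{u_i}}$ with $i<r$ belong to $H_V$. Therefore
\[
P\Bigl(\prod_{i\leq r}1_{B_{u_i}}\Bigr)=PP_V\Bigl(\prod_{i\leq r}1_{B_{u_i}}\Bigr)=f_{u_r}\,P\Bigl(\prod_{i<r}1_{B_{u_i}}\Bigr),
\]
and by induction
\begin{equation}\label{eq:product}
f\leq f_{u_1}\cdots f_{u_r}\quad\text{almost surely}.
\end{equation}

The maps $x\mapsto T_xf$ and $x\mapsto T_xf_u$ are continuous in $L^2(\Omega)$, so they have versions which are jointly measurable in $(x,\omega)$. For a large cube $\Gamma$ consider the random sets
\[
A^0=\{\,x\in\Gamma:T_xf\geq\delta/2\,\},\qquad A^0_u=\{\,x\in A^0:T_xf_u>1/2\,\}.
\]
The expected volume of $A^0$ is at least $\frac\delta2\vol\Gamma$. By \eqref{eq:half}, \eqref{eq:product}, and Fubini's theorem we can fix $\omega$ with the following three properties:
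\begin{itemize}
\item $\vol A^0\geq\frac\delta2\vol\Gamma$;
\item for each $u$, $\vol(A^0_u\cap(A^0_u+z))=0$ for all $z$ in a countable dense subset of $F_u$, and hence by continuity for all $z\in F_u$;
\item for almost every $x\in A^0$, the set $S(x)=\{\,u:x\notin A_u^0\,\}$ satisfies (i).
\end{itemize}
Remove from $A^0$ the null set where (i) fails and, for each $u$, the points of $A^0_u$ which are not density points of $A^0_u$. Two density points of $A^0_u$ cannot differ by an element of $F_u$, so (ii) holds on what remains.

The map $S$ takes finitely many values. Replace each of its level sets by a compact subset of at least half the volume. Finally, repeat the resulting set periodically, keeping the copies of $\Gamma$ at distance greater than one. If $\Gamma$ is large, this costs at most another factor of two in density.
\end{proof}

\section{Graphs defined by polytopes}
\label{sec:polytopes}

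\subsection{A criterion for a small independence ratio}

\begin{theorem}\label{th:criterion}
For every $M\geq1$ there are $c,C>0$ with the following property. Let $n\geq C$, and let $K$ be a centrally symmetric polytope with $|z|\leq\|z\|$ for all $z\in\R^n$. Suppose that one of the following two conditions holds.
\begin{enumerate}
\item[(R)] $\|z\|\leq M|z|$ for all $z\in\R^n$.
\item[(S)] There is a number $b>0$ with $C\leq b^2\leq n/(C\log n)$ such that
\begin{enumerate}
\item[(S1)] $b/2\leq|u|\leq b$ and $|u\cdot u'|\leq|u|^2/2$ for all $u,u'\in\Ucal$ with $u'\neq\pm u$;
\item[(S2)] any $n$ vectors of $\Ucal$, no two of them opposite, are linearly independent;
\item[(S3)] for every unit vector $\theta$, at most $2n$ vectors $u\in\Ucal$ have $|u\cdot\theta|>M$;
\item[(S4)] a standard Gaussian vector $g$ satisfies $\Prob(\|g\|\leq M\sqrt n)\geq1/2$.
\end{enumerate}
\end{enumerate}
Then $\afin(G(K))\leq e^{-cn}$.
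\end{theorem}

Condition (R) says that $K$ is round. Under condition (S) the polytope may be far from round, but in each direction only a few facets are responsible for this. Notice that (R) implies (S4), and that under (R) we have $|u|\leq M$ for all $u\in\Ucal$.

The proof occupies the rest of this section. A volume argument gives two points whose distance is slightly less than one. From these points we start two Brownian motions conditioned to end in $A$, and we perturb their drifts so that they end at distance exactly one. The perturbation is small unless a drift is aligned with one of the facets in play. We arrange for these facets to be random and independent of the unperturbed motions.

\subsection{Some stochastic calculus}

Conditioned Brownian motion was used to study entropy by F\"ollmer \cite{Follmer}, and to prove Gaussian inequalities by Lehec \cite{Lehec}. For It\^o's formula and Girsanov's theorem we refer to \cite{RevuzYor}.

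Let $(B_t)_{0\leq t\leq1}$ be a standard Brownian motion in $\R^n$. Let $D>0$ and let $A_0\subseteq\R^n$ be a compact set with $\Prob(B_1\in A_0)\geq e^{-D}$. For $t<1$ the functions
\[
h(t,\xi)=\Prob(\xi+B_{1-t}\in A_0)\qquad\text{and}\qquad a(t,\xi)=\nabla_\xi\log h(t,\xi)
\]
are smooth. The equation $d\xi_t=dB_t+a(t,\xi_t)\,dt$ with $\xi_0=0$ has a unique solution. Its law $Q$ is that of Brownian motion conditioned on $B_1\in A_0$. For a continuous path $\xi$ we write $a_t=a(t,\xi_t)$, and we set
\[
L=16D,\qquad T=\sup\Bigl\{\,t<1:\int_0^t|a_s|^2\,ds<L\,\Bigr\}.
\]

\begin{lemma}\label{lem:girsanov}
Let $v_t$ be a progressively measurable process with $\int_0^1|v_t|^2\,dt\leq\Lambda$ almost surely. Then the equation
\[
d\xi_t=dB_t+(a_t+v_t)\,dt,\qquad \xi_0=0,
\]
has a solution on $[0,1]$, and the following hold.
\begin{enumerate}
\item[(i)] $\Prob(\xi\in\Ecal)^2\leq e^\Lambda Q(\Ecal)$ for every measurable set $\Ecal$ of paths. In particular, $\xi_1\in A_0$ almost surely.
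\item[(ii)] $\Prob\bigl(T<1\text{ and }\int_0^Ta_t\cdot v_t\,dt\geq-L/4\bigr)\leq e^{-D/4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Girsanov's theorem, $\widetilde B_t=B_t+\int_0^tv_s\,ds$ is a Brownian motion under an equivalent measure $\widetilde\Prob$. Under $\widetilde\Prob$ the process $\xi$ solves the unperturbed equation, so it exists on $[0,1]$ and has law $Q$. The density
\[
\frac{d\Prob}{d\widetilde\Prob}=\exp\Bigl(\int_0^1v_t\cdot d\widetilde B_t-\frac12\int_0^1|v_t|^2\,dt\Bigr)
\]
has second moment at most $e^\Lambda$ under $\widetilde\Prob$. Now (i) follows from the Cauchy--Schwarz inequality.

Since $h$ solves the backward heat equation, It\^o's formula gives
\[
d\log h(t,\xi_t)=a_t\cdot dB_t+\bigl(\tfrac12|a_t|^2+a_t\cdot v_t\bigr)\,dt.
\]
We have $h\leq1$ and $h(0,0)\geq e^{-D}$. So on the event in (ii),
\[
\int_0^Ta_t\cdot dB_t\leq D-L/2+L/4=-3D.
\]
The left side is the final value of a martingale with quadratic variation at most $16D$. Hence this event has probability at most $e^{-9D/32}$.
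\end{proof}

\subsection{Admissible positions}
\label{ssec:admissible}

We choose $\eps>0$ small in terms of $M$, and then $C$ large in terms of $M$ and $\eps$. Put
\[
D=\eps n,\qquad L=16D,\qquad \lambda=2\sqrt\eps,\qquad \eta=\eps^{3/4},\qquad \sigma=\frac1{20M\sqrt n}.
\]
Put $\Lambda=10^6M^2D$ in case (R), and $\Lambda=10^6M^2D/b^2$ in case (S). We may assume that $\lambda\leq1/30$, and in case (S) that $\Lambda\leq D$.

It suffices to prove that $\delta=\afin(G(K))<32e^{-D}$. Suppose otherwise, and take $A$ and $S$ from Theorem~\ref{th:transfer}. Each $S(x)$ spans a subspace of dimension at most $2D<n$.

For $x\in\R^n$ let
\[
A_x=\{\,\xi\in\R^n: x+\sigma\xi\in A,\ \|\sigma\xi\|\leq1/20\,\}.
\]
By (S4), which holds in both cases, the mean of $\Prob(B_1\in A_x)$ over $x$ is at least $\delta/16$. Hence the periodic set
\[
A'=\{\,x\in\R^n:\Prob(B_1\in A_x)\geq e^{-D}\,\}
\]
has density at least $\delta/32\geq e^{-D}$. For $x\in A'$, let $Q_x$, $a_t$, and $T$ be the objects of the previous subsection for $A_0=A_x$.

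For $p\in\frac34K$ define the set of facets in play by
\[
U(p)=\{\,u\in\Ucal:|u\cdot p|\geq1/10\,\}.
\]
We measure the alignment of a vector $a\in\R^n$ by
\[
\Phi_p(a)=
\begin{cases}
10^6M^2\,(a\cdot p)^2&\text{in case (R)},\\[1ex]
\displaystyle M^{-2}\sum_{u\in U(p),\ |u\cdot a|>M|a|}(u\cdot a)^2&\text{in case (S)}.
\end{cases}
\]
Let $\Ecal(x,p)$ be the set of paths $\xi$ with $\xi_1\in A_x$ for which
\begin{equation}\label{eq:bad}
\int_0^T\Phi_p(a_t)\,dt\geq L\qquad\text{or}\qquad S(x+\sigma\xi_1)\cap U(p)\neq\emptyset.
\end{equation}
We call $p$ \emph{admissible} for $x\in A'$ if $Q_x(\Ecal(x,p))\leq e^{-\Lambda}/25$.

\begin{lemma}\label{lem:admissible}
For every $x\in A'$, the set of admissible $p$ has volume at least $\frac12e^{-\eta n/2}\vol(\frac34K)$.
\end{lemma}

\begin{proof}
Let $\nu$ be the centered Gaussian measure with covariance $(\eta n)^{-1}I$, conditioned on $\frac34K$. Since $K$ lies in the Euclidean unit ball, the density of $\nu$ is at most $e^{\eta n/2}/\vol(\frac34K)$. So it suffices to show that the admissible $p$ have $\nu$-measure at least $1/2$. By Fubini's theorem and Markov's inequality, this follows if for every fixed path $\xi$ with $\xi_1\in A_x$ each of the two events in \eqref{eq:bad} has $\nu$-measure at most $e^{-\Lambda}/100$.

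The Khatri--\v{S}id\'ak inequality \cite{Khatri,Sidak} states that, under a centered Gaussian measure, a symmetric slab and a symmetric convex set are nonnegatively correlated. So for every unit vector $\theta$ the variable $|\theta\cdot p|$ is stochastically smaller under $\nu$ than under the unconditioned measure. In particular,
\begin{equation}\label{eq:tail}
\nu(|\theta\cdot p|\geq r)\leq2e^{-\eta nr^2/2}\qquad\text{and}\qquad\int e^{\eta n(\theta\cdot p)^2/4}\,d\nu(p)\leq\sqrt2.
\end{equation}

Consider case (S). By \eqref{eq:tail}, each $u\in\Ucal$ belongs to $U(p)$ with probability at most $\kappa=2\exp(-\eta n/(200b^2))$. By (S3) the mean of $\Phi_p(a)$ is at most $2nb^2\kappa|a|^2$. Since $\int_0^T|a_t|^2\,dt\leq L$, the first event has measure at most $2nb^2\kappa$. By (S2) the set $S(x+\sigma\xi_1)$ has fewer than $2n$ elements, so the second event has measure at most $2n\kappa$. For small $\eps$ we have $\Lambda\leq\eta n/(400b^2)$. Since $n/b^2\geq C\log n$, both bounds are at most $e^{-\Lambda}/100$ when $C$ is large.

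Consider case (R). The measure $|a_t|^2\,dt/L$ on $[0,T]$ has mass at most one. So Jensen's inequality and \eqref{eq:tail} give
\[
\int\exp\Bigl(\frac{\eta n}{4L}\int_0^T(a_t\cdot p)^2\,dt\Bigr)\,d\nu(p)\leq\sqrt2.
\]
Thus the first event has measure at most $\sqrt2\exp(-\eta n/(4\cdot10^6M^2))$. On the second event, the projection of $p$ onto the span of $S(x+\sigma\xi_1)$ has length at least $1/(10M)$. The unit sphere of this span has a $\frac12$-net with at most $5^{2D}$ points, so this event has measure at most $2\cdot5^{2D}\exp(-\eta n/(800M^2))$. Since $\eps/\eta\to0$ as $\eps\to0$, both bounds are at most $e^{-\Lambda}/100$ when $\eps$ is small and $n$ is large.
\end{proof}

\subsection{Reaching distance one}

The next lemma turns the single forbidden distance into a forbidden interval, whose length does not depend on the fine structure of $A$.

\begin{lemma}\label{lem:gap}
Let $x,y\in A'$, let $p$ be admissible for $x$, and let $q$ be admissible for $y$. If $x-y=p-q$, then $\|x-y\|\notin[1-2\lambda,1-\lambda]$.
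\end{lemma}

\begin{proof}
Put $z=x-y$ and suppose that $1-2\lambda\leq\|z\|\leq1-\lambda$. We will find points $X,Y\in A$ with
\begin{equation}\label{eq:XY}
\|X-x\|,\ \|Y-y\|\leq1/20,\qquad S(X)\cap U(p)=S(Y)\cap U(q)=\emptyset,
\end{equation}
and $\|X-Y\|=1$. This is a contradiction. Indeed, if $X-Y\in F_u$, then $u\cdot(p-q)\geq9/10$. As $p,q\in\frac34K$, this forces $u\in U(p)\cap U(q)$. Hence $u\notin S(X)\cup S(Y)$, contrary to Theorem~\ref{th:transfer}(ii).

\medskip\noindent\emph{The coupling.}
Let $a$ and $a'$ be the drifts belonging to $A_x$ and $A_y$. We run two processes from the origin, driven by the same Brownian motion:
\[
d\xi_t=dB_t+(a_t+v_t)\,dt,\qquad d\xi'_t=dB_t+(a'_t+v'_t)\,dt.
\]
The controls $v_t$ and $v'_t$, specified below, are smooth functions of $(t,\xi_t,\xi'_t)$ until the time $\tau$ at which one of the four integrals
\[
\int_0^t|a_s|^2\,ds,\qquad\int_0^t|a'_s|^2\,ds,\qquad\int_0^t\Phi_p(a_s)\,ds,\qquad\int_0^t\Phi_q(a'_s)\,ds
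\]
first reaches $L$. We put $\tau=1$ if this does not happen before time one. After $\tau$ the controls are zero. In both cases we will check that
\begin{equation}\label{eq:control}
\int_0^\tau|v_t|^2\,dt\leq\Lambda\qquad\text{and}\qquad\Bigl|\int_0^\tau a_t\cdot v_t\,dt\Bigr|\leq L/4,
\end{equation}
and likewise for $v'$ and $a'$. The same estimates hold at all earlier times, so the solution does not explode before $\tau$.

Granting \eqref{eq:control}, Lemma~\ref{lem:girsanov} applies to both processes. By part (i) and admissibility, each of the events $\xi\in\Ecal(x,p)$ and $\xi'\in\Ecal(y,q)$ has probability at most $1/5$. By part (ii), the probability that one of the first two integrals reaches $L$ at time $\tau<1$ is at most $2e^{-D/4}$. So with positive probability none of these events occurs. Then $\tau=1$, and the points
\[
X=x+\sigma\xi_1,\qquad Y=y+\sigma\xi'_1
\]
lie in $A$ and satisfy \eqref{eq:XY}. Notice that the Brownian motion cancels in
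\[
Z_t=z+\sigma(\xi_t-\xi'_t),
\]
and that $Z_1=X-Y$. It remains to choose the controls.

\medskip\noindent\emph{Case} (S).
Choose $u\in\Ucal$ with $u\cdot z=\|z\|$. As above, $u\in U(p)\cap U(q)$. Put $\Delta=1-\|z\|\in[\lambda,2\lambda]$, so that $\Delta/\sigma\leq80M\sqrt D$, and take
\[
v_t=\Bigl(\frac\Delta\sigma-u\cdot a_t\Bigr)\frac u{|u|^2},\qquad v'_t=-(u\cdot a'_t)\frac u{|u|^2}.
\]
Put $\ell=M\sqrt{32D}$. For every $u'\in U(p)\cap U(q)$ we have
\begin{equation}\label{eq:ell}
\int_0^\tau(u'\cdot a_t)^2\,dt\leq M^2\int_0^\tau\bigl(|a_t|^2+\Phi_p(a_t)\bigr)\,dt\leq2M^2L=\ell^2,
\end{equation}
and likewise for $a'$. Taking $u'=u$ gives
\[
\int_0^\tau|v_t|^2\,dt\leq\frac{8(6400+32)M^2D}{b^2}\leq\Lambda.
\]
Since $\sqrt{L\Lambda}\leq\sqrt{LD}=L/4$, the Cauchy--Schwarz inequality gives the second part of \eqref{eq:control}. The same bounds hold for $v'$.

Now suppose that $\tau=1$ and that \eqref{eq:XY} holds. By the choice of the controls, $u\cdot Z_1=\|z\|+\Delta=1$. Let $u'\in\Ucal$ with $u'\neq\pm u$. If $u'\in U(p)\cap U(q)$, then (S1) and \eqref{eq:ell} give
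\[
\begin{split}
u'\cdot Z_1&=u'\cdot z+\sigma\int_0^1u'\cdot(a_t-a'_t)\,dt+\frac{u'\cdot u}{|u|^2}\Bigl(\Delta-\sigma\int_0^1u\cdot(a_t-a'_t)\,dt\Bigr)\\
&\leq1-\Delta+2\sigma\ell+\tfrac12(\Delta+2\sigma\ell)<1,
\end{split}
\]
because $3\sigma\ell=\frac3{20}\sqrt{32\eps}<\sqrt\eps\leq\Delta/2$. If $u'\notin U(p)\cap U(q)$, then \eqref{eq:XY} gives
\[
u'\cdot Z_1\leq u'\cdot(p-q)+\tfrac1{10}\leq\tfrac34+\tfrac1{10}+\tfrac1{10}<1.
\]
Hence $\|X-Y\|=1$.

\medskip\noindent\emph{Case} (R).
Here the facets may be tiny, and we slide along a smoothed unit sphere. For $\beta\geq\lambda^{-1}\log|\Ucal|$ let
\[
F(\zeta)=\frac1\beta\log\sum_{u\in\Ucal}e^{\beta\,u\cdot\zeta}.
\]
This function is smooth and convex. It satisfies $0\leq F(\zeta)-\|\zeta\|\leq\beta^{-1}\log|\Ucal|\leq\lambda$, and its gradient lies in the convex hull of $\Ucal$. Put $\Delta=1-F(z)\in[0,2\lambda]$ and $w_t=\nabla F(Z_t)$, and take
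\[
v_t=\Bigl(\frac\Delta\sigma-w_t\cdot a_t\Bigr)\frac p{w_t\cdot p},\qquad v'_t=-(w_t\cdot a'_t)\frac q{w_t\cdot q}.
\]
Then $F(Z_t)=F(z)+t\Delta$ for $t\leq\tau$, as long as the denominators do not vanish.

Let $\tau'\leq\tau$ be the largest time up to which $\|Z_t-z\|\leq1/20$. For $t\leq\tau'$, convexity gives
\[
w_t\cdot(p-q)\geq w_t\cdot Z_t-\tfrac1{20}\geq F(Z_t)-F(0)-\tfrac1{20}\geq1-3\lambda-\tfrac1{20}\geq\tfrac{17}{20}.
\]
So $|w_t\cdot p|$ and $|w_t\cdot q|$ are at least $1/10$. Also $|p|,|q|\leq1$ and $|w_t|\leq M$. Hence the function $\Delta/\sigma-w_t\cdot a_t$ has norm at most $84M\sqrt D$ in $L^2[0,\tau']$, and
\[
\int_0^{\tau'}|v_t|^2\,dt\leq840^2M^2D\leq\Lambda.
\]
From the definition of $\Phi_p$ we have $\int_0^{\tau'}(a_t\cdot p)^2\,dt\leq10^{-6}M^{-2}L$. Therefore
\[
\Bigl|\int_0^{\tau'}a_t\cdot v_t\,dt\Bigr|\leq840M\sqrt D\cdot\frac{4\sqrt D}{1000M}\leq\frac L4.
\]
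The same bounds hold for $v'$. Consequently, for $t\leq\tau'$,
\[
\|Z_t-z\|\leq2M\sigma\bigl(4\sqrt D+840M\sqrt D\bigr)\leq85M\sqrt\eps<\tfrac1{20}.
\]
So $\tau'=\tau$, and \eqref{eq:control} holds.

For each large $\beta$ we thus obtain $X,Y\in A$ satisfying \eqref{eq:XY} and $F(X-Y)=1$. Let $\beta\to\infty$ and pass to a convergent subsequence. Since $A$ is closed and $S$ is locally constant, the limit points lie in $A$, satisfy \eqref{eq:XY}, and are at distance one.
\end{proof}

\subsection{The volume argument}

The remaining step is the Brunn--Minkowski argument for sets with block structure; compare Keleti, Matolcsi, Oliveira, and Ruzsa \cite{KMOR}.

\begin{proof}[Proof of Theorem~\ref{th:criterion}]
We keep the assumptions of Section~\ref{ssec:admissible}. For $o\in\R^n$ let
\[
W_o=\{\,p\in\tfrac34K: o+p\in A'\text{ and $p$ is admissible for }o+p\,\}.
\]
Average $\vol W_o$ over a period. By Lemma~\ref{lem:admissible} and the density bound for $A'$, some $W_o$ contains a compact set $W$ with
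\begin{equation}\label{eq:lower}
\vol W\geq\tfrac14e^{-\eps n-\eta n/2}\vol(\tfrac34K).
\end{equation}
By Lemma~\ref{lem:gap}, no two points of $W$ have distance in $[1-2\lambda,1-\lambda]$.

Join two points of $W$ if their distance is less than $\lambda$. This splits $W$ into finitely many compact components $W_i$. Along a path in a component, the distance from the starting point cannot jump over the forbidden interval. So $W_i-W_i\subseteq K$, and the Brunn--Minkowski inequality gives $\vol W_i\leq\vol(\frac12K)$. Applying it again,
\[
\vol(W_i+\tfrac\lambda2K)\geq\bigl((\vol W_i)^{1/n}+\lambda\vol(\tfrac12K)^{1/n}\bigr)^n\geq(1+\lambda)^n\vol W_i.
\]
The sets $W_i+\frac\lambda2K$ are disjoint up to null sets and lie in $(\frac34+\frac\lambda2)K$. Hence
\[
\vol W\leq\Bigl(\frac{1+2\lambda/3}{1+\lambda}\Bigr)^n\vol(\tfrac34K)\leq e^{-\sqrt\eps\,n/2}\vol(\tfrac34K).
\]
Since $\eta=\eps^{3/4}$, this contradicts \eqref{eq:lower} when $\eps$ is small and $n$ is large. So $\afin(G(K))<32e^{-\eps n}$, and the theorem holds with $c=\eps/2$.
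\end{proof}

\section{Graphs defined by random polytopes}
\label{sec:random}

\begin{theorem}\label{th:random}
There are absolute constants $c,C>0$ with the following property. Let $N\geq n^C$, let $g_1,\dots,g_N$ be independent standard Gaussian vectors in $\R^n$, and let
\[
K=\{\,z\in\R^n:|g_j\cdot z|\leq1\text{ for }j=1,\dots,N\,\}.
\]
Then, with probability tending to one as $n\to\infty$, uniformly in $N$,
\[
\overline\alpha(G(K))\leq\afin(G(K))\leq e^{-cn}\qquad\text{and}\qquad\chi(G(K))\geq e^{cn}.
\]
\end{theorem}

In particular $G(K)$ contains a finite subgraph with exponentially small independence ratio. By the theorem of Alon, Buci\'c, and Davies \cite{ABD}, arbitrarily small perturbations of $K$ have chromatic number at most $2n$. So the flat facets, which obstruct \eqref{eq:hoffman}, cannot simply be smoothed away in the bound for $\chi$.

\begin{proof}
By \eqref{eq:fin} it suffices to bound $\afin$. Put $t=\frac12\sqrt{\log N}$ and $u_j=g_j/t$. Scaling does not change the graph, so we may work with the norm $\|z\|=\max_j|u_j\cdot z|$. Below, ``with high probability'' means with probability tending to one uniformly in $N$.

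We use the $\eps$-net theorem in the following form \cite{BEHW}. For a family of sets of Vapnik--Chervonenkis dimension $d$, and $N\geq\max\{d,8/\gamma\}$ independent samples, the probability that some set of measure at least $\gamma$ contains no sample is at most $2(2eN/d)^d2^{-\gamma N/2}$. Halfspaces in $\R^n$ have dimension $d=n+1$. For large $N$ and every unit vector $\theta$, the halfspace $\{\,g:g\cdot\theta\geq t\,\}$ has Gaussian measure at least $\gamma=N^{-1/4}$. As $N\geq n^2$, with high probability each of these halfspaces contains some $g_j$. This says that $|z|\leq\|z\|$ for all $z$.

Let $C_1$ be the constant $C$ of Theorem~\ref{th:criterion} for $M=8$, and let $c_0>0$ be a sufficiently small absolute constant.

Suppose first that $\log N\leq c_0n$. We verify (S) with $M=8$ and $b=3.2\sqrt{n/\log N}$. The inequalities $C_1\leq b^2\leq n/(C_1\log n)$ hold if $c_0\leq1/C_1$ and $N\geq n^{11C_1}$. Each of the inequalities
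\[
0.8\sqrt n\leq|g_j|\leq1.6\sqrt n,\qquad|g_i\cdot g_j|\leq0.3n\quad(i\neq j)
\]
fails with probability exponentially small in $n$. For small $c_0$ they therefore all hold with high probability, and they imply (S1). They also show that every $\pm u_j$ is a facet normal, since $u_j/|u_j|^2$ satisfies all other constraints strictly. Condition (S2) holds almost surely.

An $n\times n$ standard Gaussian matrix has operator norm greater than $2\sqrt n+s$ with probability at most $e^{-s^2/2}$; see \cite[Theorem II.13]{DavidsonSzarek}. Take $s=2\sqrt{n\log N}$ and a union bound over the $n$-element subsets $J\subseteq\{1,\dots,N\}$. With probability at least $1-N^{-n}$,
\[
\sum_{j\in J}(g_j\cdot\theta)^2\leq16n\log N
\]
for all such $J$ and all unit vectors $\theta$. So for each $\theta$ fewer than $n$ indices $j$ have $|g_j\cdot\theta|>4\sqrt{\log N}=8t$, which gives (S3). Finally, once $|u_j|\leq b$ for all $j$, a standard Gaussian vector $g$ satisfies
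\[
\Prob(\|g\|>8\sqrt n)\leq2Ne^{-32n/b^2}\leq2N^{-2},
\]
which gives (S4).

Suppose now that $\log N>c_0n$. By Gaussian concentration, with probability at least $1-1/N$ we have $|g_j|\leq\sqrt n+2\sqrt{\log N}$ for all $j$. Then (R) holds with $M=4+2/\sqrt{c_0}$.

In both ranges Theorem~\ref{th:criterion} applies with an absolute constant $M$.
\end{proof}

\end{document}
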